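\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\begin{document}
\title{{\bf Uniform two-sided estimates \\ for the supercanonical AZD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We determine Tsuji's supercanonical AZD of a smooth projective variety up to an explicit factor which depends only on the Kodaira dimension. Its inverse is comparable to the canonical measure multiplied by the diagonal of the heat kernel of the canonical model, and also to the canonical measure divided by the volume of a geodesic ball of fixed radius. No noncollapsing is assumed, so the estimates remain uniform under arbitrary projective degenerations.
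\end{abstract}
\tableofcontents

\section{Introduction}
Consider a smooth complex projective $n$-fold $X$ whose canonical bundle is pseudoeffective. In \cite{tu} Tsuji attached to $X$ a singular hermitian metric $\hat h_{can}$ on $K_X$. He proved that it is an {\bf analytic Zariski decomposition} (AZD): its curvature current is semipositive, and every $m$-canonical form is $L^2$ with respect to $\hat h_{can}^m$.

His upper and lower estimates involve a smooth volume form and an auxiliary AZD. They determine $\hat h_{can}$ only up to a factor depending on $X$. This article has two aims:
\begin{enumerate}
\item to determine $\hat h_{can}$ up to a factor depending only on the dimension,
\item to use this to describe $\hat h_{can}$ on degenerating families.
\end{enumerate}

\subsection{The AZD's $h_{can}$ and $\hat h_{can}$}
An $m$-canonical form $\sigma$ defines a semipositive volume form $|\sigma|^{2/m}$. For an ample line bundle $A$ with a smooth metric $h_A$, put
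\begin{align*}
K_\infty&:=\sup_{m\geq1}\ \sup\Big\{|\sigma|^{\frac2m}\ ;\ \sigma\in H^0(X,mK_X),\ \int_X|\sigma|^{\frac2m}=1\Big\},\\
\hat K^A_\infty&:=\limsup_{m\to\infty}\ \sup\Big\{h_A^{\frac1m}|\sigma|^{\frac2m}\ ;\ \sigma\in H^0(X,A+mK_X),\ \int_Xh_A^{\frac1m}|\sigma|^{\frac2m}=1\Big\}.
\end{align*}
The volume forms $h_{can}^{-1}$ and $\hat h_{can}^{-1}$ are the upper semicontinuous envelopes of $K_\infty$ and of $\sup_A\hat K^A_\infty$ respectively.

\begin{theorem}(\cite[Theorems 1.7, 1.10 and 2.9]{tu})\label{tsuji}
The metric $\hat h_{can}$ is an AZD of $K_X$, and $h_{can}^{-1}\leq\hat h_{can}^{-1}$. If $f:\mathcal X\to S$ is an algebraic fiber space whose smooth fibers have pseudoeffective canonical bundles, then $K_{\mathcal X/S}$ carries a semipositively curved singular metric which restricts to $\hat h_{can}$ on almost every fiber. $\square$
\end{theorem}

\subsection{The size of $\hat h_{can}$}
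Let $\kappa$ be the Kodaira dimension of $X$ and suppose that $\kappa\geq1$. The canonical ring is finitely generated (\cite{bchm}). Let $\pi:X\dashrightarrow Y$ be the map to the canonical model. Fix a sufficiently divisible $m_0$ and a basis $\{\sigma_i\}$ of $H^0(X,m_0K_X)$. It embeds $Y$ in a projective space. Let $\theta=\frac1{m_0}\ddbar\log\sum|\sigma_i|^2$ be the resulting Fubini--Study form on $Y$.

\begin{theorem}(\cite[Theorems C.1 and C.2]{s-t}; see also \cite{egz,tu2})\label{st}
There is a bounded $\theta$-plurisubharmonic function $\varphi$ on $Y$ such that
\[
\omega:=\theta+\ddbar\varphi,\qquad d\mu_{can}:=e^{\varphi\circ\pi}\Big(\sum|\sigma_i|^2\Big)^{\frac1{m_0}}
\]
satisfy $\omega^\kappa=\pi_*d\mu_{can}$. On a nonempty Zariski open set $U\subset Y_{reg}$, $\omega$ is a K\"ahler form with $\Ric\omega\geq-\omega$. $\square$
\end{theorem}

One calls $d\mu_{can}$ the {\bf canonical measure}. If $K_X$ is ample, then $U=Y=X$ and $\omega$ is the K\"ahler--Einstein metric.

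We give $U$ the Riemannian metric $\omega(\cdot,J\cdot)$ and the measure $\mu:=\omega^\kappa$. Let $d$, $B(y,r)$ and $\Delta$ denote its distance, balls and Laplace--Beltrami operator. Let $H_t(y,z)$ be the kernel, with respect to $\mu$, of the minimal heat semigroup $P_t=e^{t\Delta}$ of $U$. Finally let $X'\subset X$ be the Zariski open set of points outside the base locus of $|m_0K_X|$ which $\pi$ maps into $U$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of Kodaira dimension $\kappa\geq1$. At every $x\in X'$, with $y=\pi(x)$, we have
\begin{equation}\label{heat}
e^{-8\kappa}H_1(y,y)\,d\mu_{can}\ \leq\ h_{can}^{-1}\ \leq\ \hat h_{can}^{-1}\ \leq\ e^{\kappa}H_1(y,y)\,d\mu_{can}
\end{equation}
and
\begin{equation}\label{ball}
\frac{e^{-15\kappa}\,d\mu_{can}}{\mu(B(y,\sqrt{8\kappa}))}\ \leq\ h_{can}^{-1}\ \leq\ \hat h_{can}^{-1}\ \leq\ \frac{e^{11\kappa}\,d\mu_{can}}{\mu(B(y,\sqrt{8\kappa}))}.\qquad\square
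\end{equation}
\end{theorem}

A plurisubharmonic function is determined by its values almost everywhere. So Theorem \ref{main} determines $\hat h_{can}$ on the whole of $X$, up to the stated factors. The heart of the proof is the next inequality.

\begin{theorem}\label{lower}
In the same situation, for every $a>0$,
\[
K_\infty(x)\ \geq\ e^{-a\sqrt{2\kappa}}\Big(\int_Ue^{-a\,d(y,\cdot)}d\mu\Big)^{-1}d\mu_{can}(x).\qquad\square
\]
\end{theorem}

\begin{remark}\label{inputs}
In full generality, Theorem \ref{main} uses two results from recent preprints. The first says that every smooth projective variety with pseudoeffective canonical bundle has a good minimal model (\cite{oa}, \cite[Theorem 1.1]{hjl}; for general type this is in \cite{bchm}). The second is Theorem \ref{gss} below, due to Guo, Song and Sturm. Neither is used for Theorem \ref{lower}, nor for Theorem \ref{main} when $K_X$ is ample.

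By the first result, the only case of pseudoeffective $K_X$ left out of Theorem \ref{main} is $\kappa=0$. There Lemmas \ref{bd} and \ref{descent} give $\hat h_{can}^{-1}=|\sigma|^{2/m}$ for any pluricanonical form $\sigma$ of total mass one. $\square$
\end{remark}

\begin{example}
Let $X$ be a curve of genus at least two. By the collar lemma, the area of $B(x,\sqrt8)$ is comparable to $\min\{1,\mathrm{inj}(x)\}$, where $\mathrm{inj}$ is the injectivity radius. Hence $\hat h_{can}^{-1}$ equals $\omega/\min\{1,\mathrm{inj}\}$ up to absolute constants. In particular $\hat h_{can}^{-1}/d\mu_{can}$ is unbounded already on the moduli space of curves of genus two. $\square$
\end{example}

Integrating (\ref{heat}), we see that the invariant $\int_X\hat h_{can}^{-1}$ is comparable to the trace of $e^{\Delta}$. For canonically polarized manifolds it also has a metric meaning.

\begin{corollary}\label{net}
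Let $K_X$ be ample, and let $N(X)$ be the largest number of points of $X$ with mutual K\"ahler--Einstein distances at least $1$. Then
\[
C_n^{-1}N(X)\ \leq\ \int_X\hat h_{can}^{-1}\ \leq\ C_nN(X),
\]
where $C_n$ depends only on $n$. In particular, on any set of canonically polarized $n$-folds, $\int_X\hat h_{can}^{-1}$ is bounded if and only if the K\"ahler--Einstein diameter is bounded. $\square$
\end{corollary}

Let us compare this with earlier work. Berman and Demailly \cite{b-d} described $\hat h_{can}$ as a plurisubharmonic envelope and obtained a modulus of continuity on a fixed variety in the big case. The closest uniform results known to me are the partial $C^0$ estimates of Donaldson--Sun \cite{d-s} and Liu--Sz\'ekelyhidi \cite{l-s}. They produce sections of bounded degree, with constants which depend on a lower bound for the volumes of unit balls. Theorem \ref{lower} does not bound the degree, but needs no such hypothesis, and it detects the exact growth of $\hat h_{can}^{-1}/d\mu_{can}$ in the collapsed regions.

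The method is to minimize $L^{2p/m}$ norms for every $p\geq1$, and to bound the speed at which the extremal measures spread out from $y$ as $p$ decreases from $\infty$ to $1$. Controlling a second variation by H\"ormander's estimate is an idea of Berndtsson \cite{be}; see \cite{b-p} for $L^{2/m}$ norms. Moving an extremal problem to a limit where it becomes local is in the spirit of \cite{b-l}.

\subsection{Degeneration of $\hat h_{can}$}
The constants in Theorem \ref{main} do not depend on the variety, so the estimates are uniform up to the singular fibers of any family.

\begin{theorem}\label{family}
Let $f:\mathcal X\to S$ be as in Theorem \ref{tsuji}, with $n$-dimensional general fiber $X_s$. Let $\hat h_{can,s}$ be the supercanonical AZD of $X_s$.
\begin{enumerate}
\item If the smooth fibers are canonically polarized, then the restriction to every smooth fiber of the metric on $K_{\mathcal X/S}$ given by Theorem \ref{tsuji} satisfies the outer bounds of (\ref{heat}).
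\item If $\dim S=1$ and $s$ is a local coordinate centered at any point of $S$, then for small $s\neq0$
\[
\int_{X_s}\hat h_{can,s}^{-1}\ \leq\ C\Big(\log\log\frac1{|s|}\Big)^n.
\]
For canonically polarized fibers the same bound holds for $N(X_s)$. This order of growth is attained in every dimension. $\square$
\end{enumerate}
\end{theorem}

We abbreviate plurisubharmonic to psh. We write $\Box=\mathrm{tr}_\omega\ddbar=\frac12\Delta$. For real functions, $|\partial F|^2=|\bar\partial F|^2=\frac12|\nabla F|^2$.

\section{Proof of Theorem \ref{main}}

\subsection{Analysis on the canonical model}
Let $L$ be the $\mathbb Q$-line bundle $\frac1{m_0}\mathcal O_Y(1)$. Whenever we write $mL$, the integer $m$ is a multiple of $m_0$, so that $H^0(Y,mL)=H^0(X,mK_X)$. The metric $d\mu_{can}^{-1}$ descends to a metric $h$ on $L$ with bounded weights and curvature $\omega$. We have
\begin{equation}\label{push}
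|\sigma|^{\frac2m}=\big(|\sigma|_h^{\frac2m}\circ\pi\big)\,d\mu_{can},\qquad \int_X|\sigma|^{\frac2m}=\int_U|\sigma|_h^{\frac2m}d\mu,\qquad\mu(U)<\infty.
\end{equation}

\begin{lemma}\label{basic}
Let $W\subset U$ be a nonempty Zariski open set.
\begin{enumerate}
\item There is a smooth proper function $\rho:W\to[1,\infty)$ with $\Box\rho$ bounded above. There are $\eta_j\in C^\infty_c(W)$ with $0\leq\eta_j\leq1$, eventually equal to $1$ on each compact set, such that $\int|\partial\eta_j|^2d\mu\to0$.
\item A holomorphic section $\sigma$ of $mL$ on $W$ with $\int_W|\sigma|_h^2d\mu<\infty$ extends to $Y$.
\item There is a constant $C$ such that $\sup_Ue^{pv}\leq C^{p+1}\int_Ue^{pv}d\mu$ for every $p>0$ and every $v=\frac1m\log|\sigma|_h^2$ with $0\neq\sigma\in H^0(Y,mL)$. $\square$
\end{enumerate}
\end{lemma}
\pf 1. Take sections $s_i$ of some $mL$ with common zero set $Y\setminus W$, and put $\rho=C-\log\sum|s_i|_h^2$ with $C$ large. Then $\Box\rho\leq m\kappa$, and
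\[
\int_{\{\rho<R\}}|\partial\rho|^2d\mu=\int(R-\rho)_+\,\Box\rho\,d\mu\leq Rm\kappa\,\mu(U).
\]
So we may take $\eta_j=\eta(\rho/j)$ for a fixed cut-off function $\eta$ on $\mathbb R$.

2. Viewed as an $m$-canonical form on a Zariski open subset of $X$, the section satisfies $\int|\sigma|^2(d\mu_{can})^{1-m}<\infty$. Since $d\mu_{can}$ is bounded above, $\sigma$ is $L^2$ for a smooth metric. Hence it extends to $X$.

3. The function $v+\varphi$ is $\theta$-psh on $Y$. Fix a coordinate ball $B\Subset U$. Compactness of normalized quasi-psh functions on a resolution of $Y$ gives $\sup v\leq C+\mu(B)^{-1}\int_Bv\,d\mu$. Now apply Jensen's inequality. $\square$

\begin{lemma}\label{mp}
Let $w$ be upper semicontinuous and bounded above on $U\times[0,T]$, with $w(\cdot,0)\leq0$. Suppose that for $t>0$ it is smooth in $t$ wherever it is finite, and that $\partial_tw\leq\Delta w$. If $w(\cdot,t)$ is not smooth, this is required with $\Delta$ applied to any smooth function touching $w(\cdot,t)$ from above. Then $w\leq0$. $\square$
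\end{lemma}
\pf Take $\rho$ for $W=U$ and a positive $C>\sup\Delta\rho$. If the conclusion fails, then for small $\varepsilon>0$ the function $w-\varepsilon(\rho+Ct)$ has a positive maximum at a point with $t>0$. There $\partial_tw\geq\varepsilon C>\Delta(\varepsilon\rho)$, a contradiction. $\square$\medskip

In particular a bounded solution of the heat equation on $U$ is determined by its initial value, and $P_t1=1$.

We shall use H\"ormander's theorem in the following form (\cite{dem}). Let $W\subset U$ be an affine Zariski open set. Consider a hermitian line bundle on $W$, possibly singular, whose curvature $\Theta$ satisfies $\Theta+\Ric\omega\geq c\,\omega$ with $c>0$. For every $\bar\partial$-closed $L^2$ $(0,1)$-form $\beta$ with values in this bundle, there is a solution of $\bar\partial u=\beta$ with
\begin{equation}\label{hor}
\int_W|u|^2d\mu\leq\frac1c\int_W|\beta|^2d\mu.
\end{equation}

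\subsection{Upper estimate of $\hat h_{can}^{-1}$}
Let $\mathcal P$ be the set of volume forms $\Omega$ on $X$ of total mass one whose local densities have psh logarithms. The next lemma is the easy half of the description of $\hat h_{can}$ in \cite{b-d}.

\begin{lemma}\label{bd}
$\hat h_{can}^{-1}\leq\sup_{\Omega\in\mathcal P}\Omega$ at every point of $X$. $\square$
\end{lemma}
\pf Suppose that the volume forms $\Omega_k$ have mass one and that $\ddbar\log\Omega_k$ is bounded below by smooth forms tending to $0$. After passing to a subsequence, $\log\Omega_k\to\log\Omega$ in $L^1$ with $\Omega\in\mathcal P$. By Hartogs' lemma, $\limsup\Omega_k(x_k)\leq\Omega(x)$ whenever $x_k\to x$. Applied to the forms $h_A^{1/m}|\sigma|^{2/m}$, this gives $\hat K_\infty^A\leq\sup_{\mathcal P}\Omega$. Applied to members of $\mathcal P$, it shows that $\sup_{\mathcal P}\Omega$ is upper semicontinuous. $\square$

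\begin{lemma}\label{descent}
Each $\Omega\in\mathcal P$ has the form $e^{v\circ\pi}d\mu_{can}$ on $X'$, where $v$ is $\omega$-psh and bounded above on $U$, and $\int_Ue^vd\mu=1$. $\square$
\end{lemma}
\pf Let $X_{min}$ be a good minimal model of $X$. The map $\pi_0:X_{min}\to Y$ is a morphism with connected fibers, and $K_{X_{min}}\sim_{\mathbb Q}\pi_0^*L$. The form $\Omega$ defines a psh weight on $K_{X_{min}}$ outside a subset of codimension two, hence everywhere by normality. So $\log(\Omega/d\mu_{can})$ is bounded above on $X_{min}$, and it is $\pi_0^*\omega$-psh over $U$. It is therefore constant on the fibers, and equals $v\circ\pi_0$ for an $\omega$-psh function $v$.

The identity $\Omega=e^{v\circ\pi}d\mu_{can}$ holds almost everywhere on $X'$. Both sides have psh logarithms, so it holds everywhere on $X'$. $\square$

\begin{lemma}\label{upper}
$\hat h_{can}^{-1}(x)\leq e^\kappa H_1(y,y)\,d\mu_{can}(x)$ for $x\in X'$ and $y=\pi(x)$. $\square$
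\end{lemma}
\pf Let $v$ be as in Lemma \ref{descent}, so that $\Delta v\geq-2\kappa$. For a bounded continuous $u_0\geq v$, Lemma \ref{mp} applies to $v-2\kappa t-P_tu_0$. Letting $u_0$ decrease to $v$, we get $v\leq P_{1/2}v+\kappa$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
e^{v(y)-\kappa}\leq\Big(\int e^{v/2}H_{1/2}(y,\cdot)\,d\mu\Big)^2\leq\int e^vd\mu\cdot\int H_{1/2}(y,\cdot)^2d\mu=H_1(y,y).
\]
Lemma \ref{bd} finishes the proof. $\square$

\subsection{A convex function attached to a point}
Fix $y\in U$. Set
\[
\HH_m:=\Big\{\frac1m\log|\sigma|_h^2\ ;\ \sigma\in H^0(Y,mL),\ |\sigma(y)|_h=1\Big\},\qquad\HH:=\bigcup_m\HH_m.
\]
Multiplication of sections shows that $\HH_m\subset\HH_{km}$ and that $\HH$ is closed under rational convex combinations. For $p>0$ and a bounded continuous function $\chi$ on $U$, define
\[
\Phi_m(p,\chi):=\inf_{v\in\HH_m}\log\int_Ue^{pv+\chi}d\mu,\qquad\Phi(p,\chi):=\inf_m\Phi_m(p,\chi),\qquad\Phi(p):=\Phi(p,0).
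\]
By compactness of $\mathbb P(H^0(Y,mL))$, the first infimum is attained and $\Phi_m(p,t\chi)$ is continuous in $(p,t)$. Along $m=k!\,m_0$ the functions $\Phi_m$ decrease to $\Phi$. By (\ref{push}), Theorem \ref{lower} follows from
\begin{equation}\label{goal}
\Phi(1)\leq a\sqrt{2\kappa}+\log\int_Ue^{-a\,d(y,\cdot)}d\mu.
\end{equation}

Choose a smooth function $\psi$ on $U$ which vanishes at $y$, is negative elsewhere and is constant outside a small compact neighbourhood of $y$. After multiplying it by a small constant, we have $\omega+\ddbar\psi\geq\omega/2$.

\begin{lemma}\label{convex}
\begin{enumerate}
\item The function $(p,t)\mapsto\Phi(p,t\chi)$ is finite and convex on $(0,\infty)\times\mathbb R$.
\item $\Phi(p+q,\chi)\leq\Phi(p,\chi+q\psi)$ for $p,q>0$.
\item As $p\to\infty$, we have $\Phi(p)/p\to0$, and $\Phi(p-q)-\Phi(p)\to0$ for each fixed $q$. $\square$
\end{enumerate}
\end{lemma}
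\pf 1. Given $\varepsilon>0$, take a coordinate ball around $y$ on which a potential of $\omega$ oscillates by at most $\varepsilon$. The submean value inequality on this ball gives
\begin{equation}\label{sub}
\Phi(p)\geq-\varepsilon p-C_\varepsilon.
\end{equation}
So the function is finite. It is locally bounded above, and midpoint convex by the Cauchy--Schwarz inequality. Hence it is convex.

2. We use peak sections as in \cite{ti}. Take an affine neighbourhood $W\subset U$ of $y$ and local coordinates $z$ centered at $y$. Take a local frame $\mathbf e$ of $m_0L$ with $|\mathbf e|_h^2e^{-m_0\psi}\leq1$ and equality at $y$. Let $\eta$ be a cut-off function of small support, equal to $1$ near $y$. For large $m$, solve $\bar\partial u=\mathbf e^{m/m_0}\bar\partial\eta$ on $W$ by (\ref{hor}), with the metric $h^me^{-m\psi-\kappa\eta\log|z|^2}$. Then $u(y)=0$. By Lemma \ref{basic}, the section $\eta\,\mathbf e^{m/m_0}-u$ extends to $Y$. It defines $v_m\in\HH_m$ with
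\[
\int e^{m(v_m-\psi)}d\mu\leq C,
\]
where $C$ is independent of $m$.

If $p,q$ are rational and $v\in\HH$, then $(pv+qv_m)/(p+q)\in\HH$. H\"older's inequality gives
\[
e^{\Phi(p+q,\chi)}\leq\int e^{pv+qv_m+\chi}d\mu\leq C^{\frac qm}\Big(\int e^{\frac m{m-q}(pv+\chi+q\psi)}d\mu\Big)^{1-\frac qm}.
\]
Let $m\to\infty$ and take the infimum over $v$. The case of real $p,q$ follows by continuity.

3. By assertions 1 and 2, $\Phi(p)$ is convex and nonincreasing. By (\ref{sub}) its slope tends to $0$. $\square$

\subsection{The second variation}
We now bound the second derivatives of $\Phi$ from above. For a continuous function $E$ of one variable put
\[
D^2E(b):=\limsup_{r\to0}\frac1{r^2}\Big(\frac1{2\pi}\int_0^{2\pi}E(b+2r\cos\vartheta)\,d\vartheta-E(b)\Big).
\]
For smooth $E$ this is $E''(b)$. If $D^2E\leq c$ on an interval, then $E(b)-cb^2/2$ is concave there. Indeed, otherwise the difference between $E(b)-(c+\varepsilon)b^2/2$ and some affine function would have an interior minimum for a small $\varepsilon>0$.

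Let $\chi\in C_c^\infty(U)$ be real, with $-C_\chi\omega\leq\ddbar\chi\leq C_\chi\omega$. Suppose that
\[
c:=p-1-C_\chi|t|>0,\qquad m\geq2p+1.
\]
Let $v=\frac1m\log|\sigma|_h^2$ attain $\Phi_m(p,t\chi)$. Let $\nu$ be the probability measure proportional to $e^{pv+t\chi}\mu$.

\begin{lemma}\label{fisher}
If $t=0$, then $\int|\partial v|^2d\nu\leq\kappa/p$. $\square$
\end{lemma}
\pf On $W=U\setminus\{\sigma=0\}$ we have $\Box v=-\kappa$. With $\eta_j$ as in Lemma \ref{basic}, integration by parts gives
\[
\kappa\int\eta_j^2\,d\nu=p\int\eta_j^2|\partial v|^2d\nu+2\,\re\!\int\eta_j\langle\partial\eta_j,\partial v\rangle\,d\nu.
\]
So $E_j=\|\eta_j\partial v\|_{L^2(\nu)}$ satisfies $pE_j^2\leq\kappa+2E_j\|\partial\eta_j\|_{L^2(\nu)}$. The last norm tends to $0$, because $\nu\leq C\mu$. Fatou's lemma finishes the proof. $\square$

\begin{lemma}\label{second}
We have
\[
D_t^2\,\Phi_m(p,t\chi)\leq\frac1c\int|\partial\chi|^2d\nu,\qquad D_p^2\,\Phi_m(p,0)\leq\frac\kappa{p(p-1)}.\qquad\square
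\]
\end{lemma}
\pf For the first inequality put $F=\chi$ and $\alpha=0$. For the second put $F=v$, $\alpha=1$ and $t=0$. By Lemma \ref{fisher}, it suffices in both cases to obtain the bound $c^{-1}\int|\partial F|^2d\nu$. Note that $e^{|F|/2}\in L^2(\nu)$, since $p>1$ and $v$ is bounded above.

{\it Choice of a variation.} On an affine Zariski open set $W\subset U\setminus\{\sigma=0\}$ we have
\[
\ddbar(-pv-t\chi)+\Ric\omega\geq c\,\omega.
\]
By (\ref{hor}) there is a function $u$ on $W$ with
\begin{equation}\label{u}
\bar\partial u=\bar\partial F,\qquad\int|u|^2d\nu\leq\frac1c\int|\partial F|^2d\nu.
\end{equation}
The function $g:=\frac mp(u-F)$ is holomorphic and lies in $L^2(\nu)$. Since $|g\sigma|_h^2=|g|^2e^{mv}\leq C|g|^2e^{pv}$, the section $g\sigma$ extends to $Y$ by Lemma \ref{basic}. In particular $g$ is holomorphic near $y$.

For small $\tau\in\mathbb C$ put $r=|\tau|$, $\xi=\tau+\bar\tau$ and
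\[
G_\tau:=|1+\tau g|^{\frac{2(p+\alpha\xi)}m}\,e^{\xi F}.
\]
Let $E(\xi)$ denote $\Phi_m(p,(t+\xi)\chi)$ in the first case and $\Phi_m(p+\xi,0)$ in the second. Using the section $(1+\tau g)\sigma/(1+\tau g(y))$ as a competitor, we obtain
\begin{equation}\label{comp}
E(\xi)-E(0)\leq\log\int G_\tau\,d\nu-\frac{p+\alpha\xi}m\log|1+\tau g(y)|^2.
\end{equation}

{\it Domination.} Put $Q=1+|g|+e^{|F|/2}\in L^2(\nu)$. We claim that for $r\leq1/4$
\begin{equation}\label{dom}
|G_\tau-1-2\,\re(\tau u)|\leq Cr^2Q^2.
\end{equation}
Where $rQ\leq1/2$, this is Taylor's formula in the bounded variables $\tau g$, $\xi F$ and $\xi$. Where $rQ>1/2$, the terms $1$ and $|\tau u|$ are at most $Cr^2Q^2$. So is $G_\tau$: its first factor is at most $3rQ$, because the exponent lies in $(0,1]$, and
\[
e^{\xi F}\leq Q^{4r}=(2rQ)^{4r}(2r)^{-4r}\leq CrQ.
\]

{\it First variation.} The same bounds allow us to differentiate $\int|1+\tau g|^{2p/m}d\nu$ at $\tau=0$. By the minimality of $v$, this integral is at least $|1+\tau g(y)|^{2p/m}$, with equality at $\tau=0$. Hence
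\begin{equation}\label{el}
\int g\,d\nu=g(y).
\end{equation}

{\it Second variation.} At each point of $W$,
\[
\log G_\tau=2\,\re(\tau u)+\frac{2\alpha\xi}m\re(\tau g)-\frac pm\re(\tau^2g^2)+O(r^3).
\]
So the mean of $G_\tau$ over the circle $|\tau|=r$ is
\[
1+r^2\Big(|u|^2+\frac{2\alpha}m\re g\Big)+o(r^2).
\]
By (\ref{dom}) and dominated convergence, this expansion may be integrated against $\nu$. The mean of the term subtracted in (\ref{comp}) is $\frac{2\alpha}mr^2\,\re g(y)$. Averaging (\ref{comp}) and using the concavity of the logarithm, we get
\[
D^2E(0)\leq\int|u|^2d\nu+\frac{2\alpha}m\re\Big(\int g\,d\nu-g(y)\Big).
\]
Now apply (\ref{el}) and (\ref{u}). $\square$

\subsection{Lower estimate of $K_\infty$}
We prove (\ref{goal}), and with it Theorem \ref{lower}. Fix $R>0$ and put $d_R=\min\{d(y,\cdot),R\}$. Approximate $d_R$ within $1/j$ by a smooth function with gradient at most $1+1/j$, and multiply by the cut-off function $\eta_j$ of $U$. This gives uniformly bounded functions $\chi_j\in C_c^\infty(U)$ such that
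\[
\chi_j\to d_R\ \mbox{ locally uniformly},\qquad\big\|(|\partial\chi_j|-1/\sqrt2)_+\big\|_{L^2(\mu)}\to0.
\]

Let $I\subset(1,\infty)$ be a compact interval. Consider the probability measures $\nu$ proportional to $e^{pv+t\chi_j}\mu$, where $v\in\HH$, $p\in I$ and $|t|\leq1$. By Lemma \ref{basic} they are all bounded by one fixed multiple of $\mu$. So there are numbers $b_j\to1/2$, depending on $I$, such that all of them satisfy
\begin{equation}\label{bj}
\int|\partial\chi_j|^2d\nu\leq b_j.
\end{equation}
The bounds of Lemma \ref{second} are then independent of $m$, and the corresponding concavity statements pass to the limit $\Phi$. Since $\Phi$ is also convex, the partial derivatives
\[
\Phi'(p),\qquad M_j(p):=\frac\partial{\partial t}\Phi(p,t\chi_j)\Big|_{t=0}
\]
exist for all $p>1$. A convex function is differentiable wherever its partial derivatives exist. Hence
\begin{equation}\label{tangent}
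\Phi(p',t\chi_j)\geq\Phi(p)+(p'-p)\Phi'(p)+tM_j(p)\qquad(p'>0,\ t\in\mathbb R).
\end{equation}
The number $M_j(p)$ plays the role of the mean distance from $y$ under the extremal measure of exponent $p$.

\begin{lemma}\label{speed}
For every $p>1$,
\[
\limsup_{j\to\infty}M_j(p)\leq M(p):=\sqrt{\frac\kappa2}\int_p^\infty\frac{dq}{(q-1)\sqrt q}.\qquad\square
\]
\end{lemma}
\pf Take $P>p$ and $I=[p,P]$, and fix $j$. Let $p_0\in I$, and take any numbers
\[
c_1>\frac\kappa{p_0(p_0-1)},\qquad c_2>\frac{b_j}{p_0-1}.
\]
Suppose that $q,q+\delta\in I$ are close to $p_0$ and that $|t|$ is small. Lemma \ref{second} and (\ref{bj}) give
\begin{align*}
\Phi(q+\delta,t\chi_j)&\leq\Phi(q+\delta)+tM_j(q+\delta)+\tfrac12c_2t^2\\
&\leq\Phi(q)+\delta\Phi'(q)+\tfrac12c_1\delta^2+tM_j(q+\delta)+\tfrac12c_2t^2.
\end{align*}
Comparison with (\ref{tangent}) yields
\[
t\big(M_j(q)-M_j(q+\delta)\big)\leq\tfrac12(c_1\delta^2+c_2t^2).
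\]
With $t=\pm\delta\sqrt{c_1/c_2}$ this becomes $|M_j(q+\delta)-M_j(q)|\leq\sqrt{c_1c_2}\,|\delta|$. Therefore $M_j$ is Lipschitz on $I$, and
\begin{equation}\label{lip}
M_j(p)\leq M_j(P)+\sqrt{\kappa b_j}\int_p^P\frac{dq}{(q-1)\sqrt q}.
\end{equation}

Given $\varepsilon>0$, there is $q_0>0$ such that $\chi_j+q_0\psi\leq\varepsilon$ on $U$ for all large $j$. Indeed $\chi_j\leq\varepsilon$ on a fixed neighbourhood of $y$, and outside it $\psi$ is at most a negative constant. For $P>q_0$, (\ref{tangent}) and Lemma \ref{convex} give
\[
M_j(P)\leq\Phi(P,\chi_j)-\Phi(P)\leq\varepsilon+\Phi(P-q_0)-\Phi(P).
\]
Insert this in (\ref{lip}). Let first $j\to\infty$, then $P\to\infty$ using Lemma \ref{convex}, and finally $\varepsilon\to0$. $\square$\medskip

For any fixed $v\in\HH$ we have $\Phi(p',-a\chi_j)\leq p'\sup v+\log\int e^{-a\chi_j}d\mu$. So putting $t=-a$ in (\ref{tangent}) and letting $p'\to0$, we find
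\[
\Phi(p)-p\Phi'(p)\leq aM_j(p)+\log\int e^{-a\chi_j}d\mu.
\]
Let $j\to\infty$ and then $R\to\infty$. With $\Lambda:=\log\int e^{-a\,d(y,\cdot)}d\mu$, Lemma \ref{speed} gives
\[
-\frac d{dp}\Big(\frac{\Phi(p)}p\Big)\leq\frac{\Lambda+aM(p)}{p^2}\qquad(p>1).
\]
The function $\Phi$ is continuous at $1$, and $\Phi(p)/p\to0$ as $p\to\infty$. Integrating over $(1,\infty)$ and using Fubini's theorem, we conclude that
\[
\Phi(1)\leq\Lambda+a\sqrt{\frac\kappa2}\int_1^\infty\Big(1-\frac1q\Big)\frac{dq}{(q-1)\sqrt q}=\Lambda+a\sqrt{2\kappa}.
\]
This proves (\ref{goal}) and Theorem \ref{lower}. $\square$

\begin{remark}
The proof used only Lemma \ref{basic} and the bound $\Ric\omega\geq-\omega$. So (\ref{goal}) also holds for any positively curved $\mathbb Q$-line bundle on a projective manifold of dimension $\kappa$, provided that its curvature form $\omega$ satisfies this bound. $\square$
\end{remark}

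\subsection{Volumes of balls}
To match the two estimates we need the Harnack inequality of Li and Yau \cite{l-y}. Since $U$ may be incomplete, we go through their argument. It requires the following qualitative fact, which is obvious when $U$ is compact and is proved in the Appendix.

\begin{proposition}\label{grad}
For $u_0\in C_c^\infty(U)$ and $T>0$, the function $|\nabla P_tu_0|$ is bounded on $U\times[0,T]$. $\square$
\end{proposition}

\begin{lemma}\label{vol}
Put $V(\lambda):=\mu(B(y,\lambda\sqrt{2\kappa}))$. Then $H_1(y,y)\,V(\lambda)\leq e^{5\kappa\lambda}$ for every $\lambda>0$. $\square$
\end{lemma}
\pf Let $0\leq u_0\in C_c^\infty(U)$ and $\varepsilon>0$. Put
\[
u=\varepsilon+P_tu_0,\qquad w=\log u,\qquad F=t(|\nabla w|^2-2\partial_tw).
\]
By Proposition \ref{grad} and the identity $\partial_tu=P_t\Delta u_0$, the function $F$ is bounded on $U\times[0,T]$. Let $\mathcal L=\Delta+2\langle\nabla w,\nabla\,\cdot\,\rangle-\partial_t$. We have $\mathcal L\,\partial_tw=0$ and $-2\Delta w=|\nabla w|^2+F/t$. Bochner's formula in real dimension $2\kappa$ gives
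\[
\mathcal LF\geq\frac t\kappa(\Delta w)^2-2t|\nabla w|^2-\frac Ft\geq\frac Ft\Big(\frac F{4\kappa}-1\Big)+|\nabla w|^2\Big(\frac F{2\kappa}-2t\Big).
\]
The right hand side is nonnegative where $F\geq4\kappa(1+T)$. Let $\Gamma\geq0$ be a smooth convex function whose zero set is $(-\infty,4\kappa(1+T)]$. Then
\[
(\Delta-\partial_t)\big(u\,\Gamma(F)\big)=u\,\mathcal L\big(\Gamma(F)\big)\geq0,
\]
and Lemma \ref{mp} shows that $\Gamma(F)=0$. Taking $T=t$, we obtain
\[
\partial_tw\geq\tfrac12|\nabla w|^2-2\kappa(1+1/t).
\]

Join $y$ to a point $z\in B(y,\lambda\sqrt{2\kappa})$ by a path in $U$ of speed at most $\sqrt{2\kappa}$, parametrized by $t\in[1,1+\lambda]$. Along this path the total derivative of $w$ is at least $-\kappa-4\kappa$. Hence $u(y,1)\leq e^{5\kappa\lambda}u(z,1+\lambda)$. Letting $\varepsilon\to0$ and integrating in $z$, we get
\[
P_1u_0(y)\,V(\lambda)\leq e^{5\kappa\lambda}\int u_0\,d\mu.
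\]
Finally let $u_0\,\mu$ tend to the Dirac measure at $y$. $\square$

\subsection{Completion of the proof of Theorem \ref{main}}
The middle inequality of (\ref{heat}) and (\ref{ball}) is part of Theorem \ref{tsuji}. The upper bound in (\ref{heat}) is Lemma \ref{upper}. Together with Lemma \ref{vol} for $\lambda=2$, it gives the upper bound in (\ref{ball}).

Write $k=K_\infty(x)/d\mu_{can}(x)$ and $H=H_1(y,y)$. For $a=b\sqrt{2\kappa}$, Theorem \ref{lower} reads
\begin{equation}\label{layer}
1\leq k\,e^{2b\kappa}\int_0^\infty2b\kappa\,e^{-2b\kappa\lambda}\,V(\lambda)\,d\lambda.
\end{equation}
Take $b=3$. By Lemma \ref{vol} the integral is at most $6/H$. So $k\geq\frac16e^{-6\kappa}H\geq e^{-8\kappa}H$, which is the lower bound in (\ref{heat}).

Now take $b=7$. In (\ref{layer}), bound $V(\lambda)$ by $V(2)$ for $\lambda\leq2$, and use Lemma \ref{vol} for $\lambda\geq2$. Since $k\leq e^\kappa H$, we get
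\[
1\leq k\,e^{14\kappa}\Big(V(2)+\frac{14}9\,\frac{e^{-18\kappa}}H\Big)\leq e^{14\kappa}k\,V(2)+\frac{14}9e^{-3\kappa}.
\]
The last term is less than $1/2$. Hence $k\,V(2)\geq e^{-15\kappa}$, which is the lower bound in (\ref{ball}). $\square$

\subsection{Proof of Corollary \ref{net}}
Take $N(X)$ points $x_i$ with mutual distances at least $1$. The balls $B(x_i,1/2)$ are disjoint, and by maximality the balls $B(x_i,1)$ cover $X$. For $x\in B(x_i,1)$, the Bishop--Gromov inequality shows that $B(x,\sqrt{8n})$, $B(x_i,1)$ and $B(x_i,1/2)$ have comparable volumes, with constants depending only on $n$. Integrating (\ref{ball}) gives the first assertion.

The second follows from $\mathrm{diam}\,X\leq N(X)\leq C_n\exp(C_n\,\mathrm{diam}\,X)$. Here the first inequality is seen by placing points on a minimal geodesic, and the second is again Bishop--Gromov. $\square$

\section{Behavior of $\hat h_{can}$ under projective degenerations}
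This section contains the proof of Theorem \ref{family}.

\subsection{The estimate on every smooth fiber}
By Theorems \ref{tsuji} and \ref{main}, the bounds of assertion 1 hold on almost every fiber. The K\"ahler--Einstein metrics of the smooth fibers vary smoothly, so both bounds are continuous positive relative volume forms over the smooth locus of $f$. The value of a psh function at a point is the limit of its means over small balls. Hence the bounds hold at every point of every smooth fiber.

\subsection{Growth of the total mass}
Replacing $s$ by a root only changes the constant in assertion 2. So by semistable reduction we may assume that the central fiber is reduced with simple normal crossings. Take finitely many coordinate polydisks $\{|z_0|,\dots,|z_n|<1\}$, on each of which $s$ is a constant multiple of $z_0\cdots z_l$ for some $l\leq n$. Choose them so that the smaller polydisks $\{|z_i|<e^{-1}\}$ cover the central fiber.

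Let $x\in X_s$ lie in one of the smaller polydisks, and put $a_i=-\log|z_i(x)|\geq1$ for $0\leq i\leq l$. After renumbering, $a_0$ is the largest of these numbers. Then $z_1,\dots,z_n$ are coordinates on $X_s$ in the chart. Their range contains the product of the annuli
\[
0<-\log|z_i|<\Big(1+\frac1n\Big)a_i\qquad(1\leq i\leq l)
\]
and of $n-l$ unit disks. Write a member of $\mathcal P$ for $X_s$ as
\[
\Omega=F\,\prod_{i=1}^l\Big|\frac{dz_i}{z_i}\Big|^2\prod_{i=l+1}^n|dz_i|^2,
\]
where $F\geq0$ is psh. For $1\leq i\leq l$, apply the submean value inequality in the variable $\log z_i$ on a disk of radius $a_i/n$. This disk has area $\pi a_i^2/n^2$, and it covers each point of the annulus at most $1+a_i$ times. In the other variables use disks of radius $1/2$. Since $\Omega$ has mass one, we obtain $F(x)\leq C/(a_1\cdots a_l)$. By Lemma \ref{bd},
\[
\hat h_{can,s}^{-1}(x)\leq\frac C{a_1\cdots a_l}\,\prod_{i=1}^l\Big|\frac{dz_i}{z_i}\Big|^2\prod_{i=l+1}^n|dz_i|^2.
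\]
We have $1\leq a_i\leq\log(C/|s|)$. So the integral of the right hand side is $O((\log\log(1/|s|))^l)$. Summing over the charts and the renumberings gives the bound of assertion 2. The bound for $N(X_s)$ follows from Corollary \ref{net}.

\subsection{Completion of the proof of Theorem \ref{family}}
It remains to see that the order of growth is attained. Let $C_s$ be a family of curves of genus two degenerating to a stable curve with one node. Then $C_s$ contains an essential annulus of modulus comparable to $\log(1/|s|)$. So it has a closed geodesic of length $O(1/\log(1/|s|))$. By the collar lemma, $N(C_s)\geq c\log\log(1/|s|)$ for some $c>0$.

A resolution of the $n$-fold fiber product has smooth fibers $C_s^n$, and their K\"ahler--Einstein metrics are the product metrics. Thus $N(C_s^n)\geq N(C_s)^n$, and Corollary \ref{net} applies. $\square$

\section{Appendix}
We deduce Proposition \ref{grad} from the following result.

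\begin{theorem}(\cite[Theorem 1.1]{gss})\label{gss}
Let $Z$ be a projective klt variety of dimension $\kappa$, let $\beta$ be a smooth K\"ahler form on $Z$, and let $\lambda>0$. Let $\omega'$ be a positive current with bounded local potentials in a K\"ahler class which solves $\Ric\omega'=-\lambda\omega'+\beta$. Then the metric completion of $(Z_{reg},\omega')$, with its volume measure, is an $\mathrm{RCD}(-\lambda,2\kappa)$ space. $\square$
\end{theorem}

We need one property of such spaces (\cite{ags}): in time $t$, the heat flow does not increase the supremum norm and multiplies the Lipschitz constant by at most $e^{\lambda t}$.

The RCD property of $\omega$ itself is known when $X$ is of general type (\cite{gss}) and when $K_X$ is semiample (\cite{sz}). To cover every $X$ we approximate $\omega$ by smoothing the twisting current. This follows \cite[Section 2]{fgs} and \cite{sz}, and the technique is not new.\medskip

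\noindent{\it Step 1: a klt model of $Y$.} Let $\pi_0:X_{min}\to Y$ be as in Lemma \ref{descent}. The canonical divisor of $X_{min}$ is a pullback from $Y$, so $Y$ carries a klt boundary by \cite[Theorem 0.2]{am}. By \cite{bchm}, the algebra $\bigoplus_k\mathcal O_Y(-kK_Y)$ is then finitely generated. Its relative Proj is a small modification $Z\to Y$ which is an isomorphism over $U$. The variety $Z$ is klt and $-K_Z$ is relatively ample. We keep the notation $L,\theta,\varphi$ for the pullbacks to $Z$.

Choose an integer $\lambda\geq1$ such that $\lambda L-K_Z$ is ample. Choose a volume form $dV$, given by a smooth metric on $K_Z$, such that $\beta:=\Ric(dV)+\lambda\theta$ is a multiple of a Fubini--Study form. Define a smooth function $\gamma$ on $U$ by
\begin{equation}\label{ma}
(\theta+\ddbar\varphi)^\kappa=e^{\lambda\varphi-\gamma}dV.
\end{equation}
Then $\beta+\ddbar\gamma=\Ric\omega+\lambda\omega\geq0$ on $U$.

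Every prime divisor of $Y$ is dominated by a prime divisor of $X_{min}$. At a general point of the latter, $\pi_0$ has the form $w=(z_1^k,z_2,\dots,z_\kappa)$, and $d\mu_{can}$ is comparable to Lebesgue measure. The image of Lebesgue measure has density comparable to $|w_1|^{2/k-2}$, which is bounded below by a positive constant. So $\gamma$ is locally bounded above outside a subset of codimension two in $Z$. Therefore it extends to a $\beta$-psh function on $Z$.

The measure $e^{-\gamma}dV$ has finite mass. By the strong openness theorem \cite{g-z}, its density on a log resolution of $Z$ lies in $L^q$ for some $q>1$.\medskip

\noindent{\it Step 2: approximation.} By \cite{cgz}, $\gamma$ is the decreasing limit of smooth $\beta$-psh functions $\gamma_k'$ on $Z$. Let $\zeta$ be a $\beta$-psh function which is smooth on $U$ and tends to $-\infty$ along $Z\setminus U$. Let $\gamma_j$ be a regularized maximum of
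\[
\gamma'_{k(j)}\qquad\mbox{and}\qquad(1-j^{-2})\gamma+j^{-2}\zeta+j^{-1}.
\]
Near $Z\setminus U$ it equals the first function. By Dini's theorem, we can choose $k(j)$ and the regularization so that it equals the second function on compact sets exhausting $U$. Thus $\gamma_j$ is smooth and $\beta$-psh on $Z$, we have $\gamma\leq\gamma_j\leq C$, and $\gamma_j\to\gamma$ in $C^\infty_{loc}(U)$.

By \cite{egz} there are bounded solutions $\varphi_j$, smooth on $Z_{reg}$, of
\[
\omega_j^\kappa=e^{\lambda\varphi_j-\gamma_j}dV,\qquad\omega_j:=\theta+j^{-1}\beta+\ddbar\varphi_j\geq0.
\]
They satisfy
\[
\Ric\omega_j=-\lambda\omega_j+(\beta+\ddbar\gamma_j)+\lambda j^{-1}\beta,
\]
so Theorem \ref{gss} applies to them.

We now use the standard a priori estimates on a log resolution of $Z$. Integrating the equation and using $\gamma\leq\gamma_j\leq C$ shows that $\sup\varphi_j$ is bounded. So the right hand sides are bounded in $L^q$, and the $\varphi_j$ are uniformly bounded by \cite{egz,d-p}. The functions $\varphi_j$ and $\gamma_j$ are uniformly quasi-psh. Hence the Laplacian estimate of \cite[Appendix B]{bbegz}, whose proof is uniform under the perturbation $j^{-1}\beta$ of $\theta$, bounds $\omega_j$ on compact subsets of $U$. The Evans--Krylov and Schauder estimates then bound all derivatives there. Since (\ref{ma}) has a unique bounded solution, $\omega_j\to\omega$ in $C^\infty_{loc}(U)$.\medskip

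\noindent{\it Step 3: the heat flow.} Let $u_0\in C_c^\infty(U)$, and let $u_j$ be its heat flow on the completion of $(Z_{reg},\omega_j)$. On $U$ it solves the heat equation of $\omega_j$, and
\[
|u_j|\leq\sup|u_0|,\qquad|\nabla u_j(\cdot,t)|_{\omega_j}\leq e^{\lambda t}\sup|\nabla u_0|_{\omega_j}.
\]
By local parabolic estimates, a subsequence converges in $C^\infty_{loc}(U\times[0,\infty))$ to a bounded solution of the heat equation of $\omega$ with initial value $u_0$. By Lemma \ref{mp} this solution is $P_tu_0$. Hence $|\nabla P_tu_0|\leq e^{\lambda t}\sup|\nabla u_0|$, and Proposition \ref{grad} is proved. $\square$\medskip

The number $\lambda$ depends on $X$. It does not enter Theorem \ref{main}, because Lemma \ref{vol} uses only the boundedness of the gradient.

\end{document}
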